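\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,xcolor}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\compl}{compl}

\begin{document}

\title{Polynomial Space in Combinatorial Refraction Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph on $n$ vertices determines a billiard system in an $(n-1)$-dimensional torus, in which light refracts through the toric hyperplanes indexed by the edges. Defant and Liu call the graph \emph{ensnaring} if every trajectory is contractible and \emph{expelling} if no trajectory is. They showed that the expelling graphs are the bipartite graphs, and they asked for a characterization of ensnaring graphs. We prove that recognizing ensnaring graphs is $\PSPACE$-complete. Hence, unless $\NP=\PSPACE$, neither the ensnaring graphs nor the non-ensnaring graphs have certificates that can be checked in polynomial time. We also settle all four of the conjectures of Defant and Liu. Those concerning wedges, parity, and complements of trees are false, while the one concerning orbit sizes for complements of paths is true.
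\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Combinatorial Refraction Billiards}
In refraction billiards \cite{Davis}, a beam of light that meets a hyperplane crosses it, and its new velocity is the negative of its reflected velocity. Adams, Defant, and Striker \cite{ADS} introduced a rigid high-dimensional version of this system. Let
\[V=\{\gamma\in\RR^n:\gamma_1+\cdots+\gamma_n=0\},\qquad \delta^{(r)}=(1,\ldots,1)-n\ee_r,\]
where $\ee_r$ is the $r$-th standard basis vector. Fix a simple graph $G$ with vertex set $[n]=\{1,\ldots,n\}$. A beam starts at a point of $V$ whose coordinates are distinct modulo $1$ and travels in one of the directions $\pm\delta^{(r)}$. It refracts at each hyperplane $\gamma_i-\gamma_j=k$ for which $k\in\ZZ$ and $\{i,j\}$ is an edge of $G$. The image of the beam in the torus $V/(V\cap\ZZ^n)$ is always a closed loop.

\subsection{Ensnaring Graphs}
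Following a suggestion of Galashin, the authors of \cite{ADS} asked when these loops are contractible. Defant and Liu \cite{DL} took up this question and made the following definition.

\begin{definition}
The graph $G$ is \dfn{ensnaring} if each of these loops is contractible. It is \dfn{expelling} if each of them is non-contractible.
\end{definition}

They proved that $G$ is expelling exactly when it is bipartite. For ensnaring graphs, they found examples, constructions, and obstructions. For instance, complete graphs on at least $3$ vertices are ensnaring \cite[Theorem~4.1]{DL}. So is any \dfn{wedge} of two ensnaring graphs, meaning a graph formed by identifying a vertex of one with a vertex of the other \cite[Theorem~5.2]{DL}. They left the characterization of ensnaring graphs open, and they stated four conjectures.

Many reversible systems are known to be able to compute; see \cite{DHHL,Eppstein} for discrete examples and \cite{MR} for planar billiards. In such constructions, one normally chooses both the system and its initial condition. Here we may choose only the graph. A single non-contractible trajectory prevents the graph from being ensnaring, so we must control every initial condition, including those unrelated to the intended computation.

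\subsection{Main Results and Outline}
Our main result is that deciding whether a graph is ensnaring is $\PSPACE$-complete (Theorem~\ref{thm:main}). Unless $\NP=\PSPACE$, this rules out both kinds of characterization toward which the results of \cite{DL} point. Ensnaring graphs cannot be described by efficiently checkable obstructions, and they cannot be described by efficiently checkable constructions from basic examples. Unless $\PSPACE$ equals the polynomial hierarchy, it also rules out every criterion that applies a bounded number of quantifiers over subgraphs, orderings, or colorings to a polynomial-time test.

Section~\ref{sec:prelim} describes the billiard system in terms of beads on a circle and identifies the dynamics of a wedge with a mountain climbing problem.

In Section~\ref{sec:tethers}, we construct rooted graphs called \emph{tethers} and \emph{triggers}. Attaching them to a graph $B$ produces a graph that fails to be ensnaring exactly when the drift of some trajectory of $B$ satisfies prescribed linear inequalities (Proposition~\ref{prop:weights}). We also obtain non-ensnaring graphs in which every non-contractible loop is exponentially long (Corollary~\ref{cor:long}).

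Section~\ref{sec:races} shows that such inequalities can force the beads of a bipartite graph to follow a simpler process, which we call a \emph{race}. Section~\ref{sec:program} builds a race that iterates a given reversible circuit once its runners are synchronized. In Section~\ref{sec:main}, we show that the inequalities also force synchronization, and we deduce the main theorem.

The next two sections settle the conjectures in \cite{DL}. In Section~\ref{sec:wedge}, we find an ensnaring wedge of two non-ensnaring graphs (Theorem~\ref{thm:wedge}). In Section~\ref{sec:complements}, we disprove the conjectures on parity and on complements of trees (Theorems~\ref{thm:parity} and~\ref{thm:tree}), and we prove the conjecture on complements of paths (Theorem~\ref{thm:path}). Section~\ref{sec:future} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Beads}
Let $G$ have $n\geq3$ vertices, and put $N=n-1$. The orthogonal projection $\RR^n\to V$ sends $\ee_r$ to $-\delta^{(r)}/n$. We can therefore lift a beam to a path $x$ in $\RR^n$ along which one coordinate changes at a time. A refraction associated with the edge $\{a,b\}$ turns the velocity $\pm\ee_a$ into $\mp\ee_b$.

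Think of each vertex $v$ as a \dfn{bead} at the point $x_v$ of the circle $\RR/\ZZ$. One bead is \dfn{active} and is moving. The others rest at $N$ distinct points, called \dfn{slots}. When the active bead reaches a non-neighbor, it \dfn{passes} that bead. When it reaches a neighbor, there is a \dfn{collision}: the active bead stops in the slot, and the neighbor becomes active and leaves in the opposite direction. The motion between two consecutive collisions is a \dfn{move}.

The set of slots never changes. It may be any set of $N$ points, and its choice has no effect on the sequence of collisions. We often number the slots by consecutive integers and measure distances in slots, so that $N$ slots make one turn.

A \dfn{state} consists of $x$ and the active bead. At a collision, it records the two colliding beads and the side of the slot on which the motion takes place. The direction of travel is not part of the state. Reversing it makes the beads retrace their motion, so each state lies on a unique \dfn{trajectory}, which is a circle or a line of states. A \dfn{segment} or a \dfn{ray} is the part of a trajectory traversed during a compact interval or a half-line of time. For any part of a trajectory, we write $\osc_v=\sup x_v-\inf x_v$, measured in turns.

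After at most $P=2n\cdot n!$ moves, the picture on the circle repeats. During one such \dfn{period}, $x$ is translated by a vector $d\in\ZZ^n$, called the \dfn{drift}. A trajectory is bounded if and only if $d=0$. Its loop in the torus is contractible if and only if all coordinates of $d$ are equal. Thus, bounded trajectories are contractible, while an unbounded trajectory with a bounded coordinate is not.

\begin{lemma}\label{lem:basic}
Consider a trajectory with drift $d$.
\begin{enumerate}
\item A segment made of $k$ periods and part of another has $k|d_v|\leq\osc_v\leq k|d_v|+P$.
\item If $x_v$ is bounded on a ray, then $d_v=0$, and $x_v$ takes the same values on the ray as on the whole trajectory. Its extreme values are attained at slots.
\item If no bead ever passes another, then $\osc_v<1$ for all $v$.
\item Suppose $a$ and $b$ are adjacent and have the same neighbors otherwise. After a collision of $a$ with $b$, the beads retrace their earlier motion with the names $a$ and $b$ exchanged.
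\end{enumerate}
\end{lemma}

\begin{proof}
Each move has length at most one turn, and a bead changes direction only at a slot. Together with periodicity, this gives (1) and (2). In (3), all motion takes place between two consecutive slots. In (4), the collision has the same effect as reversing the direction of travel and exchanging the two names.
\end{proof}

Part (4) is the idea behind \cite[Proposition~6.1]{DL}.

\subsection{Wedges}
Let $G$ be a wedge of $G_1$ and $G_2$ with common vertex $v$. We \dfn{project} a state of $G$ to $G_1$ by forgetting the beads outside $G_1$. If the active bead is forgotten, then we declare $v$ to be active. While a bead of $G_2-v$ is active, the projected state does not change. At all other times, it moves according to the rules of $G_1$. This proves the next lemma, a form of the argument in \cite[Theorem~5.2]{DL}.

\begin{lemma}\label{lem:project}
A trajectory of $G$ projects onto a connected subset of a trajectory of $G_1$, and likewise for $G_2$. These two trajectories have disjoint sets of slots. An unbounded projection contains a ray.
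\end{lemma}

We also need a converse. Its proof is the parity argument for the mountain climbing theorem \cite{GPY,Whittaker}.

\begin{lemma}\label{lem:lift}
Let $A$ be a segment or ray of a trajectory of $G_1$ on which $\alpha<x_v<\beta$. Let $A'$ be a segment of a trajectory of $G_2$ with $x_v=\alpha$ at one end and $x_v=\beta$ at the other. Suppose no slot of $A'$ is a slot of $A$ or is the position of $v$ at an endpoint of $A$. Then some segment or ray, respectively, of a trajectory of $G$ projects onto $A$ and into $A'$.
\end{lemma}

\begin{proof}
Identify $A$ and $A'$ with their time intervals, and let
\[\mathcal Z=\{(s,s')\in A\times A':x_v(s)=x_v(s')\}.\]
The two sets of slots are disjoint, so at each point of $\mathcal Z$, the bead $v$ is active and not colliding in at least one of $s$ and $s'$. Hence, $s$ and $s'$ combine into a state of $G$. If $v$ is active and not colliding in $s'$, then $s$ is a local parameter on $\mathcal Z$. Otherwise, $s$ is not an endpoint of $A$, and $s'$ is a local parameter. In both cases, varying the parameter moves the beads according to the rules of $G$.

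Thus, $\mathcal Z$ is a $1$-manifold whose components run along trajectories of $G$. Its boundary consists of the points lying over the endpoints of $A$. Since $A'$ goes from $\alpha$ to $\beta$, an odd number of these lie over each endpoint. If $A$ is a segment, then some component must join points over different endpoints. If $A$ is a ray, then some component must be a half-line, and it covers $A$ because $A'$ is compact.
\end{proof}

Adding a constant to all coordinates sends trajectories to trajectories. Therefore, whenever $\osc_v(A)<\osc_v(A')$, the lemma applies after we replace $A'$ with a generic translate of a subsegment.

\section{Tethers and Triggers}\label{sec:tethers}

\begin{definition}
Let $K$ be a positive integer, and let $H$ be a graph with a root $v$.
\begin{itemize}
\item $H$ is a \dfn{tether} of size $K$ if all of its trajectories are bounded and the supremum of $\osc_v$ over these trajectories is $K$.
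\item $H$ is a \dfn{trigger} of size $K$ if every unbounded trajectory has $\osc_v\geq K$ and some unbounded trajectory has $\osc_v<K+1$.
\end{itemize}
To \dfn{attach} $H$ to a vertex of another graph is to form the wedge that identifies this vertex with the root.
\end{definition}

Informally, an attached tether stops a bead from ranging over more than $K$ turns. An attached trigger creates a non-contractible trajectory once the bead ranges over about $K$ turns.

\subsection{Size One}
A triangle is a tether of size $1$. Indeed, its three beads shuttle between two slots, which can be almost a full turn apart. Note that $\osc_v<1$ on each of its trajectories.

For $n\geq|V(H)|$, let $\compl_n(H)$ be the graph obtained from $K_n$ by deleting the edges of a copy of $H$. Let $J$ be the graph with vertices $a,b,e,f,z,y,y'$ whose only non-adjacent pairs are
\[\{e,a\},\quad\{e,b\},\quad\{e,f\},\quad\{f,z\}.\]
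Adding the edge $\{f,z\}$ to $J$ gives $\compl_7(K_{1,3})$, which is ensnaring by \cite[Theorem~8.6]{DL}.

We will use the following \dfn{leapfrog rule}. Suppose $c$ passes $c'$ and the next slot holds a bead adjacent to both. Then $c$ stops in that slot, its occupant retreats one slot and strikes $c'$, and $c'$ passes $c$.

Suppose that one of $f,z$ passes the other in $J$. Number the slots in the direction of this pass so that $e$ rests in slot $0$, which is also slot $6$. Apply the leapfrog rule forward and backward in time. We find that the pass is one of five, which occur at slots $1,\ldots,5$ and are made by $f$ and $z$ alternately. We call this sequence a \dfn{$z$-tour} or an \dfn{$f$-tour} according to which bead makes the first and last passes. In a $z$-tour, $z$ travels from slot $0$ to slot $6$, so $\osc_z\geq1$. In an $f$-tour, $z$ travels from slot $1$ to slot $5$, while $f$ passes $e$ at both $0$ and $6$, so $\osc_f>1$.

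\begin{lemma}\label{lem:J}
Every unbounded trajectory of $J$ has $\osc_z\geq1$ or $\osc_f>1$. Some unbounded trajectory of $J$ has $\osc_z=1$, $\osc_f<1$, and $\osc_e<1$.
\end{lemma}

\begin{proof}
An unbounded trajectory with $\osc_z<1$ is non-contractible, so it is not a trajectory of $\compl_7(K_{1,3})$. Therefore, it contains a tour, which must be an $f$-tour.

For the second claim, put $b,e,z,y,f,y'$ in slots $0,\ldots,5$, and let $a$ leave slot $0$ in the positive direction. Write $u^{k}$ for a move of the bead $u$ by $k$ slots. The first twenty moves are
\[a^{+2}z^{-1}e^{+2}y^{-1}a^{+2}\ f^{-2}y^{+1}e^{-2}z^{+2}y^{-1}\ f^{+2}a^{-1}z^{+2}(y')^{-1}f^{+2}\ b^{-1}z^{+2}e^{-3}(y')^{+1}b^{-2}.\]
They displace $a$ by $3$ slots and $b$ by $-3$ slots, and they end with a collision of $b$ with $a$. By Lemma~\ref{lem:basic}(4), the next twenty moves complete a period. We have $d_a=1$ and $d_b=-1$, and all other drifts vanish. The beads $z$, $f$, and $e$ range over the intervals of slots $[1,7]$, $[2,6]$, and $[-2,3]$, respectively.
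\end{proof}

By Lemmas~\ref{lem:basic}(2), \ref{lem:project}, and~\ref{lem:lift}, attaching a triangle to $J$ at $f$ gives a trigger of size $1$ with root $z$. It has $9$ vertices.

\subsection{Gears}
For $k\geq2$, the \dfn{gear} $\Gamma_k$ is $K_{k+2}$ with one edge $\{c,c'\}$ deleted. Let $z$ be one of its other $k$ vertices. Here $N=k+1$. A trajectory with no passes is covered by Lemma~\ref{lem:basic}(3). We call the other trajectories \dfn{running}. They are described by the leapfrog rule: $c$ and $c'$ alternately advance by two slots, while the other beads take turns retreating by one slot. During each rest of $z$, the beads $c$ and $c'$ make $k$ moves in total. Since $kN$ is even, we obtain the following fact:
\begin{equation}\label{eq:gear}
\text{during $NK$ consecutive rests of $z$, the bead $c$ advances exactly $kK$ turns.}
\end{equation}

\begin{lemma}\label{lem:gear}
Attach a tether or trigger $H$ of size $K$ to $\Gamma_k$ at $z$. The result, rooted at $c$, is a tether or trigger, respectively, of size $kK$.
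\end{lemma}

\begin{proof}
Suppose $H$ is a tether. Consider a trajectory of the wedge whose projection to $\Gamma_k$ lies in a running trajectory. If this projection met $NK+1$ rests of $z$, then $x_z$ would cover an interval of length $K$ whose endpoints are slots of the gear. These endpoints would be the extreme values of $x_z$ on the trajectory of $H$, so they would also be slots of $H$. This contradicts Lemma~\ref{lem:project}. Hence, every trajectory of the wedge is bounded and has $\osc_c\leq kK$. Conversely, a running segment from the start of one rest of $z$ to the end of the $NK$-th has $\osc_z<K$ and $\osc_c=kK$. It lifts to the wedge by Lemma~\ref{lem:lift}.

Now suppose $H$ is a trigger. Consider an unbounded trajectory of the wedge with $\osc_c<\infty$. Its projection to $\Gamma_k$ is bounded. Thus, $x_z$ is bounded, and the projection to $H$ contains a ray of an unbounded trajectory. By Lemma~\ref{lem:basic}(2), $x_z$ covers an interval of length at least $K$ whose endpoints are slots of $H$. Hence, the gear is running, and at least $NK$ of its slots lie in the interior of this interval. The projection contains the corresponding rests of $z$ in full, so $\osc_c\geq kK$ by \eqref{eq:gear}.

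Finally, take an unbounded trajectory of $H$ on which $x_z$ has range $[\alpha,\beta]$, where $K\leq\beta-\alpha<K+1$. Choose the $N$ slots of the gear generically in the arc $(\beta-K,\alpha+1)$. Exactly $NK$ of their lifts lie in $[\alpha,\beta]$. Apply Lemma~\ref{lem:lift} to a ray of the trajectory of $H$ and a running segment on which $x_z$ covers a slightly larger interval. This gives an unbounded trajectory with $\osc_c\leq kK$.
\end{proof}

\begin{lemma}\label{lem:plusone}
Attach a tether of odd size $K$ to $\Gamma_2$ at $c$. The result, rooted at $c'$, is a tether of size $K+1$.
\end{lemma}

\begin{proof}
Here $N=3$. On a running trajectory, $c$ rests at every second slot, and $c'$ advances two slots during each rest. A connected subset with $\osc_c\leq K$ meets at most $(3K+1)/2$ rests, so $c'$ covers at most $3K+1$ slots. A segment consisting of this many rests and the moves between them has $\osc_c<K$, so it lifts to the wedge. On it, $c'$ covers $3K+1$ slots. This distance can be made arbitrarily close to $K+1$ turns by the choice of the slots.
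\end{proof}

\begin{corollary}\label{cor:long}
For every $j\geq0$, there is a non-ensnaring graph with $3j+9$ vertices in which every non-contractible loop has at least $2^j$ refractions.
\end{corollary}

\begin{proof}
Use $j$ copies of $\Gamma_2$ to build a trigger of size $2^j$. A trigger is never ensnaring. Consider a non-contractible trajectory. If the root has drift $0$, then it covers at least $2^j$ turns in each period. Otherwise, the last gear is running, so $x_c+2x_z$ is bounded and $d_c=-2d_z$. By induction, the drift of the root is a nonzero multiple of $2^j$. In both cases, a period contains at least $2^j$ moves.
\end{proof}

\subsection{Inequalities Between Drifts}
Let $B$ be a graph with at least $3$ vertices, a distinguished vertex $t$, and a positive integer weight $\omega_v$ on each vertex $v$. Call a trajectory of $B$ \dfn{admissible} if
\[d_t\neq0\qquad\text{and}\qquad\frac{|d_v|}{\omega_v}\leq\frac{|d_t|}{\omega_t}\quad\text{for all }v.\]

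\begin{proposition}\label{prop:weights}
In time polynomial in $|V(B)|$ and $\omega=\max_v\omega_v$, one can construct a graph $G$ that is ensnaring if and only if $B$ has no admissible trajectory. If $B$ is connected, then so is $G$.
\end{proposition}

\begin{proof}
Let $P$ be the bound on the periods of $B$ from Section~\ref{sec:prelim}, and let $L$ be the least power of $3$ exceeding $4\omega P$. Attach a trigger of size $\omega_tL^2$ to $t$ and a tether of size $\omega_vL(L+1)$ to each $v\neq t$. Lemmas~\ref{lem:gear} and~\ref{lem:plusone} construct each of these with $O(\omega+\log L)$ vertices.

Suppose $B$ has an admissible trajectory. Take a segment of $k=\lceil(\omega_tL^2+1)/|d_t|\rceil$ periods. It has $\osc_t\geq\omega_tL^2+1$. For $v\neq t$, Lemma~\ref{lem:basic}(1) and the bound $|d_t|\leq P$ give
\[\osc_v\leq P+\frac{\omega_v}{\omega_t}(\omega_tL^2+1+P)<\omega_vL(L+1).\]
By Lemma~\ref{lem:lift}, we can lift this segment as we attach the tethers one at a time. Apply that lemma once more, with the resulting segment as $A'$ and with $A$ a ray of an unbounded trajectory of the trigger on which $\osc_t<\omega_tL^2+1$. We obtain an unbounded trajectory of $G$ on which $x_t$ is bounded. It is non-contractible.

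Conversely, suppose $G$ has a non-contractible trajectory. It is unbounded, but its projections to the tethers are bounded, and $\osc_v\leq\omega_vL(L+1)$ for each vertex $v\neq t$ of $B$. Let $d$ be the drift of the trajectory of $B$ containing its projection. If this projection is unbounded, then $d_t$ is the only nonzero coordinate of $d$, so that trajectory is admissible.

Otherwise, $x_t$ is bounded and the projection to the trigger is unbounded. The projection to $B$ then contains a segment with $\osc_t\geq\omega_tL^2$. If this segment contains $k$ full periods, then $k|d_t|\geq\omega_tL^2-P$ and $k|d_v|\leq\omega_vL(L+1)$. Hence, $d_t\neq0$, and
\[\omega_t|d_v|-\omega_v|d_t|\leq\omega_v|d_t|\,\frac{L+P}{L^2-P}\leq\frac{4\omega P}{L}<1.\]
The left side is an integer, so the trajectory is again admissible.
\end{proof}

\section{Races}\label{sec:races}

Fix integers $r\geq2$ and $\Lambda\geq3$. A \dfn{course} is a cyclic sequence of $S$ \dfn{stations}, indexed by $\ZZ/S\ZZ$, in which station $i$ has an integer \dfn{length} $\ell_i\geq2$. Stations $0$ and $-1$ have length $2$ and no owner. Each other station is owned by one of the \dfn{runners} $1,\ldots,r$. We require that no runner own two consecutive stations and that every runner own at least two stations of length $\Lambda$.

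In a \dfn{race}, each runner stands at one of its stations and has a \dfn{countdown} between $1$ and the length of that station. Runners travel toward smaller indices, and a \dfn{pointer} travels toward larger ones. When the pointer \dfn{visits} station $i$, one of three things happens.
\begin{itemize}
\item If the station is empty, then the pointer next visits $i+1$.
\item If it holds a runner with countdown greater than $1$, then the countdown drops by $1$, and the pointer next visits $i+1$.
\item If it holds a runner with countdown $1$, then this runner \dfn{jumps} to its next station $j$ and receives countdown $\ell_j$. The pointer next visits $j+1$.
\end{itemize}
A jump \dfn{overtakes} the runners standing strictly between its two stations. The pointer is carried back over those runners, so each of them receives an extra visit. This is the only way in which runners interact.

\subsection{The Graph of a Course}
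We associate a connected bipartite graph $B$ with a course. One side consists of \dfn{posts} $p_i$ for $i\in\ZZ/S\ZZ$. The other side consists of the runners and of $\ell_i-1$ \dfn{spacers} for each station $i$. The spacers and the owner of station $i$ are adjacent to $p_i$ and $p_{i+1}$, and there are no other edges. Let $t$ and $t'$ be the spacers of stations $0$ and $-1$. They are the only neighbors of $p_0$. As before, $N=|V(B)|-1$.

Consider a moment at which a post has just left a slot in the positive direction. Call it \dfn{orderly} if the posts are in the cyclic order $p_0,p_1,\ldots,p_{S-1}$ and every other bead lies in the arc from $p_i$ to $p_{i+1}$ for some station $i$ to which it belongs. We read off a position of the race as follows. The countdown of a runner is its rank among the beads in its arc. If $p_i$ is active, then the pointer is about to visit $i$. Every position of the race arises in this way.

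The active post $p_i$ moves one slot and strikes the first bead in its arc. If this bead is a spacer, then it travels backward around the circle, strikes $p_{i+1}$, and becomes the last bead in the same arc. If it is a runner whose next station is $j$, then it strikes $p_{j+1}$ and becomes the last bead in arc $j$. Thus, a trajectory that is orderly once is always orderly, and it performs the race. In particular, every race is periodic.

On an orderly trajectory, all posts have the same drift $D$, so each station is visited $R=ND$ times per period. Let $\lambda_y$ be the number of laps that runner $y$ completes in a period, and let $O_y$ be the number of times it is overtaken. Let $T_y$ be the total length of its stations.

\begin{lemma}\label{lem:laps}
We have $T_y\lambda_y=R-\sum_{z\neq y}\lambda_z+O_y$.
\end{lemma}

\begin{proof}
Lift the indices of the stations to $\ZZ$. In a period, the pointer advances $SR$ stations and is carried back $S\sum_z\lambda_z$ stations. Relative to $y$, it therefore makes $R-\sum_{z\neq y}\lambda_z$ turns. It crosses $y$ forward at each of the $T_y\lambda_y$ visits to $y$, and it crosses $y$ backward each time $y$ is overtaken.
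\end{proof}

\subsection{Forcing a Race}
Say a race has \dfn{pace} $Q$ if $R=Q\lambda_y$ for every runner $y$.

\begin{proposition}\label{prop:pace}
Let $Q$ be an integer such that $Q>2S$ and $N\geq2\max(Q,\Lambda)$. There are explicit weights $\omega_v\leq NQ\Lambda$ for which $B$ has an admissible trajectory if and only if the course has a race of pace $Q$.
\end{proposition}

\begin{proof}
Give each post the weight $Q(\Lambda-1)$. Give each other vertex $v$ the positive integer weight $(N\rho_v-1)Q(\Lambda-1)$, where
\[\rho_v=\begin{cases}1/Q&\text{if $v$ is a runner};\\ (1-1/Q)/(\Lambda-1)&\text{if $v$ is a spacer of a station of length $\Lambda$};\\ 1&\text{if $v$ is any other spacer, such as $t$}.\end{cases}\]

Consider any trajectory. Since $B$ is bipartite, we may assume after a reflection that the posts always move in the positive direction and the other beads in the negative direction. For an edge $\{p_i,v\}$, the difference $x_{p_i}-x_v$ is then monotone, so $p_i$ and $v$ collide $d_{p_i}+|d_v|$ times per period. A spacer struck by one of its two posts next strikes the other. Hence, all posts have the same drift $D>0$. Put
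\[R=ND,\qquad \lambda_v=D+|d_v|\quad\text{for each spacer or runner }v.\]
A spacer $v$ makes $\lambda_v$ moves per period, and a runner $y$ with $\sigma_y$ stations makes $\sigma_y\lambda_y$ moves. On an orderly trajectory, this notation agrees with the notation above.

In a race of pace $Q$, the spacers of each station take turns being struck. It follows that $\lambda_v\leq\rho_vR$ for all $v$ and that $\lambda_t=R$. So the corresponding orderly trajectory is admissible. We prove the converse in four steps, starting with an admissible trajectory.

\textbf{Step 1: The post $p_0$ moves one slot at a time.} The inequality for $p_0$ says that $\lambda_t\geq ND$. In a period, $p_0$ makes $\lambda_t$ moves and covers $ND$ slots. Hence, $\lambda_t=R$, and each move of $p_0$ has length one slot. The other inequalities now read $\lambda_v\leq\rho_vR$.

Suppose $t'$ strikes $p_0$ in slot $s$. Every move of $t'$ begins or ends with a collision with $p_0$. If $t$ were the next to strike $p_0$, then $t'$ would still be in slot $s$, and $p_0$ could not stop in slot $s+2$. The same holds with $t$ and $t'$ exchanged, so $p_0$ is always struck by the same spacer. Reversing both time and the orientation of the circle preserves the drift. We may thus assume that $p_0$ is always struck by $t'$ and always strikes $t$.

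\textbf{Step 2: At some moment, the posts are in order.} Cut the period into $R$ \emph{rounds}, each ending with a move of $p_0$. Define the \emph{span} of a move to be the number of slots from its start to its end, counted in the positive direction. This is the length of the move for a post, and it is $N$ minus the length for any other bead. It lies in $[N-1]$ because $B$ has no leaves. Over a period, the spans of a post or a spacer add up to $ND$. Those of a runner $y$ add up to $N(D+(\sigma_y-1)\lambda_y)$.

The spans in a round add up to $1+wN$ for some integer $w\geq1$, since each round ends one slot beyond where it began. Adding over all rounds and comparing with the sum over all $N+1$ beads, we get
\[\sum_{\text{rounds}}(w-1)=\sum_y(\sigma_y-1)\lambda_y.\]
We also have $\sum_y\sigma_y\lambda_y\leq SR/Q<R/2$. Therefore, fewer than half of the rounds have $w>1$, and fewer than half contain a move of a runner. Choose a round with neither property.

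The moves of this round before the last have total span $N$. They thus start at distinct slots, which occur in increasing order around the circle. No bead moves twice, since its second move would start at the same slot as the move following its first. The beads making these moves therefore form a path from $t$ to $t'$ that avoids $p_0$ and the runners. This path must be $m_0,p_1,m_1,\ldots,p_{S-1},m_{S-1}$, where $m_i$ is a spacer of station $i$. When $p_0$ starts its move, we see the cyclic order
\begin{equation}\label{eq:order}
p_0,m_0,p_1,m_1,\ldots,p_{S-1},m_{S-1}.
\end{equation}

\textbf{Step 3: The trajectory is orderly.} The order \eqref{eq:order} holds whenever a post is active. Indeed, an active post $p_i$ either stops before reaching $m_i$ or strikes $m_i$. In the latter case, $m_i$ takes the slot of $p_{i+1}$, which then moves ahead of it.

Let $v\notin\{t,t'\}$ be a spacer or runner. It meets the posts in decreasing cyclic order. By Step~1, $p_0$ never passes a resting bead, so $v$ is active whenever it meets $p_0$. After that, it meets its neighbors in the disjoint pairs $p_{i+1},p_i$, where $i$ runs through its stations in decreasing order. Collisions alternately stop and start $v$. Hence, $v$ is stopped by each such $p_{i+1}$ and started by the corresponding $p_i$. It rests only in the arcs of its own stations.

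\textbf{Step 4: The pace is $Q$.} We know that $\lambda_y\leq R/Q$ for each runner $y$. Consider one of its stations of length $\Lambda$. At most $(1-1/Q)R$ of the $R$ visits to this station move a spacer. The others move $y$, so $\lambda_y\geq R/Q$.
\end{proof}

\section{Programming a Race}\label{sec:program}

\subsection{Reversible Circuits}
A \dfn{circuit} on $q\geq4$ bits is a list of gates, each of which applies a permutation of $\{0,1\}^3$ to three consecutive bits. Call it \dfn{persistent} if the permutation of $\{0,1\}^q$ that it computes has an orbit on which the first bit is always $1$.

We use two standard facts. First, given Boolean circuits for a bijection $f$ and for $f^{-1}$, one can construct in polynomial time a reversible circuit that sends $(x,0,\ldots,0)$ to $(f(x),0,\ldots,0)$; see \cite{Bennett,JMS} and \cite[Section~2]{Eppstein}. Second, negating a bit when $m$ other bits have prescribed values takes $O(m)$ three-bit gates and at most $m$ extra bits, whose values are arbitrary and are restored \cite{Barenco}. Transpositions of bits let us make all gates act on consecutive bits.

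\begin{lemma}\label{lem:circuit}
Deciding whether a circuit is persistent is $\PSPACE$-hard.
\end{lemma}

\begin{proof}
We begin with the tour of the configuration graph due to Lange, McKenzie, and Tapp \cite{LMT}. Take a deterministic polynomial-space machine and an input. We may assume that the machine has a unique accepting configuration, that it halts there, and that its first step changes its configuration. Join each configuration to its successor by an undirected edge. The component of the accepting configuration is a tree.

Let $f$ send an oriented edge $(\alpha,\beta)$ to $(\beta,\gamma)$, where $\gamma$ follows $\alpha$ in the cyclic lexicographic order on the neighbors of $\beta$. The oriented edges of a tree component form one cycle of $f$. Encode oriented edges by $p$ bits, and let $f$ fix all other strings. Put $T=2^{p+1}$. For $a,c\in\ZZ/T\ZZ$, define
\[f'(x,a,c)=\begin{cases}(f(x),\,a+\ind[x\text{ ends at the accepting configuration}],\,c+1)&\text{if }0\leq c<T/2;\\ (f^{-1}(x),\,a,\,c+1)&\text{if }T/2\leq c<T.\end{cases}\]
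Both $f'$ and its inverse are computable in polynomial time. If $x_0$ is an edge at the initial configuration, then $(f')^T$ fixes $(x_0,0,0)$ if and only if the machine does not accept. By the first fact, we get a circuit $C$ and a string $s$ such that $C^T(s)=s$ if and only if the machine does not accept.

Add a new counter $c\in\ZZ/2T\ZZ$, encoded so that the first bit is $1$ exactly when $0\leq c<T$. Apply $(x,c)\mapsto(C(x),c+1)$, and then exchange the two states $(s,0)$ and $(s,T)$. By the second fact, this permutation has a circuit of polynomial size, once we add extra bits that it fixes. An orbit can remain in $0\leq c<T$ only by being reset from $(s,T)$ to $(s,0)$ every $T$ steps. Such an orbit exists if and only if $C^T(s)=s$. This suffices because $\PSPACE$ is closed under complementation.
\end{proof}

Fix a circuit on $q$ bits. We call a number \dfn{small} if its absolute value is bounded by a fixed polynomial in $q$ and the number of gates. Put
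\[r=4q,\qquad\Lambda=4r,\qquad W=q+1,\qquad\GG=\{g\in\ZZ_{>0}^{r-1}:g_1+\cdots+g_{r-1}\leq\Lambda\}.\]

\subsection{Kicks}
The \dfn{gaps} of a vector $\theta\in\ZZ^r$ are $g_i=\theta_i-\theta_{i+1}$ for $i\in[r-1]$. A \dfn{kick} at $i$ with function $h\colon\ZZ\to\ZZ$ adds $h(g_i)$ to both $\theta_i$ and $\theta_{i+1}$. It fixes $g_i$, subtracts $h(g_i)$ from $g_{i-1}$, and adds $h(g_i)$ to $g_{i+1}$. Its inverse is the kick with function $-h$.

\begin{lemma}\label{lem:local}
Let $I\subseteq[r-1]$ be an interval of even size $m\leq12$. Let $\kappa_j\colon[2\Lambda]^I\to\ZZ$ for $j\in I$ be functions with small values. Consider the map
\[\theta\mapsto\theta+\sum_{j\in I}\kappa_j(g_I)(\ee_j+\ee_{j+1}),\]
defined when $g_I=(g_j)_{j\in I}$ lies in $[2\Lambda]^I$. If the induced map on $g_I$ is injective, then this map is a composition of at most $4m$ kicks. These can be found in polynomial time, and all numbers that occur are small.
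\end{lemma}

\begin{proof}
Relabel $I$ as $[m]$. Kicks by amounts $\kappa_1,\ldots,\kappa_m$ change $g_j$ by $\kappa_{j-1}-\kappa_{j+1}$, where $\kappa_0=\kappa_{m+1}=0$. Since $m$ is even, this linear map is a bijection of $\ZZ^m$. It therefore suffices to produce the correct effect on $g_I$. We can also use coordinates $u_1,\ldots,u_m$ defined by $g_j=u_{j-1}-u_{j+1}$ and $u_0=u_{m+1}=0$. In these coordinates, a kick at $j$ adds $h(g_j)$ to $u_j$.

Let $Y\subseteq\ZZ^m$ be a set of vectors with small entries, and number its elements by a bijection $\nu\colon Y\to[|Y|]$. For $j=1,\ldots,m-1$ in turn, kick at $j$ with $h(g)=M_jg$, where $M_j$ exceeds the difference between any two current values of $g_{j+1}$ on $Y$. The new value of $g_{j+1}$ determines $g_j$ and the old value of $g_{j+1}$. At the end, $g_m$ is therefore injective on $Y$.

Now choose $M$ greater than the difference between any two current values of any $u_j$. For $j=m,\ldots,1$ in turn, use a kick at $j$ to make $u_j$ equal to $M\nu$. This is possible because $g_j$ is injective on $Y$. Afterward, $g_{j-1}=u_{j-2}-M\nu$ is injective, so we can continue. We have sent the element numbered $\nu$ to the point with coordinates $u=(M\nu,\ldots,M\nu)$.

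Do this for the domain and for the image of the given injection, using corresponding numberings and the same $M$. The first composition followed by the inverse of the second is the required map. All numbers are small because $m$ is bounded.
\end{proof}

We use the lemma in two ways.
\begin{enumerate}
\item[(A)] We can apply any permutation of $[2\Lambda]^I$ that preserves both the sum of the odd-indexed gaps and the sum of the even-indexed gaps. In the notation of the proof, these sums change by $-\kappa_m$ and $\kappa_1$, so $\kappa_1=\kappa_m=0$. Hence, $\theta_1$ and the gaps outside $I$ are unchanged.
\item[(B)] For odd $i$ and $i'=i\pm2$, we can add any small function of $(g_i,g_{i'})$ to $\theta_i$ and $\theta_{i+1}$. This changes even-indexed gaps by a function of odd-indexed gaps, so it is injective.
\end{enumerate}

\begin{proposition}\label{prop:program}
There are a permutation $F$ of $\GG$, a function $w\colon\GG\to\{0,\ldots,W\}$, and a composition of kicks $\Psi$ with the following properties.
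\begin{enumerate}
\item If $\theta$ has gap vector $g\in\GG$, then $\Psi\theta$ has gap vector $F(g)$ and first coordinate $\theta_1+w(g)$.
\item The circuit is persistent if and only if $F$ has an orbit on which $w$ is identically $W$.
\item The kicks can be found in polynomial time, and all gaps and kick amounts that occur in (1) are small.
\end{enumerate}
\end{proposition}

\begin{proof}
Store the $j$-th bit in the pair $(g_{4j-3},g_{4j-1})$, with $(1,2)$ meaning $0$ and $(2,1)$ meaning $1$. Call these two values \emph{valid}. Let each gate act in the usual way if its three pairs are valid and as the identity otherwise. This defines a permutation $F$ of $\GG$, which we realize gate by gate using (A).

Let $w(g)$ be the number of valid pairs, plus $1$ if the first pair is $(2,1)$. Then $w(g)=W$ exactly when $g$ encodes a string whose first bit is $1$. Every string has an encoding in $\GG$, so (2) holds.

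It remains to add $w(g)$ to all coordinates of $\theta$ before applying $F$. Let $\varphi\in\{0,1,2\}$ be the contribution of one pair to $w$. By (A), we can rearrange the odd-indexed gaps at will. For $i=1,3,\ldots,r-1$ in turn, bring our pair to positions $i$ and $i\pm2$, and use (B) to add $\varphi$ to $\theta_i$ and $\theta_{i+1}$. Each even-indexed gap rises by $\varphi$ and then falls by $\varphi$, so all gaps stay in $[2\Lambda]$. Once we restore the order of the odd-indexed gaps, the gap vector is unchanged and $\theta_1$ has increased by $\varphi$. Repeat this for each pair.
\end{proof}

Call a kick \dfn{elementary} if its function is $\ind[g>c]$ or $1+\ind[g\leq c]$ for some \dfn{threshold} $c\in\ZZ$. On a finite interval, every integer-valued function is a constant plus a sum of such functions, with one summand for each unit of increase or decrease. Kicks at the same index compose by adding their functions. A constant kick is a translation, and we can move it past a later kick by shifting the threshold of that kick. Consequently, there are a small number $Z$ of elementary kicks with small thresholds whose composition is
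\begin{equation}\label{eq:offset}
\theta\mapsto\Psi\theta+b
\end{equation}
whenever the gap vector of $\theta$ lies in $\GG$. Here $b\in\ZZ^r$ is a fixed vector with small entries.

\subsection{The Course}
Let $\Delta$ be a small integer exceeding $10(\Lambda+Z+\max|c|+\max_j|b_j|)$, where $c$ ranges over the thresholds. Put $E=(r+3)\Delta$. Let $K\geq2$ be an integer, to be chosen in Section~\ref{sec:main}.

We list the stations in the order in which the runners reach them. After the two unowned stations come $K$ \dfn{relay blocks}, followed by \dfn{program blocks} numbered $0,1,\ldots,Z+1$. A block is \dfn{plain} if it consists of $r$ stations owned by $1,\ldots,r$ in this order. Thus, runner $r$ is in front when all runners are in one plain block. The relay blocks are plain, and their stations have length $\Lambda$. Program blocks $0$ and $Z+1$ are also plain.

The \dfn{clock} of a runner is the number of visits it has received since it landed in program block $0$. We specify the lengths of the stations in the program blocks by giving the clock readings at which they are left. Runner $j$ leaves block $s$ at $(s+1)E-j\Delta$ for $0\leq s\leq Z$, and it leaves block $Z+1$ at $(Z+2)E+b_j$. Hence,
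\begin{equation}\label{eq:T}
T_j=K\Lambda+(Z+2)E+b_j.
\end{equation}
For $s\in[Z]$, suppose the $s$-th elementary kick is at $i$, and put $\tau=sE+\Delta$.
\begin{itemize}
\item If its function is $\ind[g>c]$, then the owners in block $s$ are
\[1,\ldots,i-1,\quad i,\ i+1,\ i,\ i+1,\quad i+2,\ldots,r.\]
Runner $i$ leaves its first station at $\tau+c$, and runner $i+1$ leaves its first station at $\tau$.
\item If its function is $1+\ind[g\leq c]$, then the owners are
\[1,\ldots,i-1,\quad i,\ i+1,\ i,\ i+1,\ i,\ i+1,\quad i+2,\ldots,r.\]
Runner $i$ leaves its first two stations at $\tau-\Delta$ and $\tau+c$. Runner $i+1$ leaves its first two at $\tau$ and $\tau+\Delta$.
\end{itemize}

A \dfn{lineup} is a position in which all runners stand in one plain block, the next runner to be visited is $r$, and the countdowns satisfy
\[v_1<v_2<\cdots<v_r\leq v_1+\Lambda.\]
Its gap vector is $(v_{i+1}-v_i)_{i\in[r-1]}\in\GG$. We make one convention. Just after runner $r$ lands in front of the others, the pointer is already behind it. We pretend instead that $r$ is about to be visited and that its countdown is larger by $1$ (so its clock is smaller by $1$). This does not affect the rest of the race.

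\begin{lemma}\label{lem:relay}
Start from a lineup in a relay block or in program block $Z+1$, with gap vector $g$. The runners jump to the next block in the order $1,\ldots,r$, each overtaking all of the others. If the next block is a relay block, then the result is a lineup with gap vector $g$. If it is program block $0$, then the vector of clocks has gap vector $g$.
\end{lemma}

\begin{proof}
Call a passage of the pointer through the runners from front to back a \emph{sweep}. By induction on $i$, runner $i$ is visited once in each of the first $v_i$ sweeps, and it is the rearmost runner in sweep $v_i$. It then jumps to the front and carries the pointer with it. This starts sweep $v_i+1$, in which $i$ is not visited. In each later sweep, it is visited once. So when $r$ lands, runner $i$ has received $v_r-v_i-1<\Lambda$ visits at its new station. By our convention, this formula also holds for $i=r$. Both claims follow.
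\end{proof}

\begin{lemma}\label{lem:run}
Suppose the runners enter program block $0$ as in Lemma~\ref{lem:relay}, with gap vector $g\in\GG$. They then reach a lineup in block $Z+1$ with gap vector $F(g)$. On the way, runner $1$ is overtaken $w(g)+b_1$ times.
\end{lemma}

\begin{proof}
Here a sweep ends when the pointer is behind all of the runners. In each sweep, a clock advances by $1$, plus $1$ for each time its runner is overtaken. We show by induction that each runner is overtaken at most twice per block. As long as this holds, any two clocks differ by at most $\Lambda+2Z+1$. By the choice of $\Delta$, the jumps then occur in the order of their scheduled readings, except possibly for the two jumps scheduled at $\tau$ and $\tau+c$ in each block. In particular, the runners leave each block $s\leq Z$ in the order $r,\ldots,1$, with no overtaking.

Consider a block $s\in[Z]$, and let $g_i$ now denote the difference of the clocks of $i$ and $i+1$ between sweeps, just after all runners have entered the block.

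In a block of the first kind, $i+1$ is in front of $i$ and is visited first. Thus, $i$ jumps first if and only if its countdown is strictly smaller, which means that $g_i>c$. In that case, $i$ overtakes $i+1$ and is later overtaken by it. Otherwise, nobody is overtaken.

In a block of the second kind, $i$ begins by overtaking $i+1$. Now $i$ is in front, and the difference of the clocks is $g_i-1$. Runner $i+1$ is the next to jump if and only if $g_i-1<c$. In that case, the next two jumps are overtakes, one by each runner. Otherwise, neither is. Finally, $i+1$ overtakes $i$. Each of the two is overtaken $1+\ind[g_i\leq c]$ times.

So each block applies its elementary kick to the vector of clocks, on top of the common advance of $1$ per sweep. Let $\theta$ be the initial vector of clocks. Suppose the last runner enters block $Z+1$ in sweep $m$. By \eqref{eq:offset}, the clock of runner $j$ after this sweep is $(\Psi\theta)_j+b_j+m$, so its countdown is $(Z+2)E-m-(\Psi\theta)_j$. The lemma now follows from Proposition~\ref{prop:program}(1).
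\end{proof}

\section{Recognition of Ensnaring Graphs}\label{sec:main}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Deciding whether a graph is ensnaring is $\PSPACE$-complete under polynomial-time many-one reductions, even for connected graphs.
\end{theorem}

Keep the course from Section~\ref{sec:program}. Let $S_0$ be the number of stations in the program blocks, so that $S=Kr+S_0+2$. Put
\[Q=K(\Lambda-r+1)+(Z+2)E-W,\qquad C=rS_0+r+\sum_j|b_j|.\]
The numbers $S_0$, $Z$, $E$, and $C$ are small and do not depend on $K$. Since $\Lambda=4r$ and $N\geq Kr(\Lambda-1)$, we can choose a small $K$ such that $K>2C$, $Q>2S$, and $N\geq2\max(Q,\Lambda)$.

Call a race \dfn{synchronized} if it contains a lineup in a relay block. We split the remaining work into two propositions.

\begin{proposition}\label{prop:sync1}
There is a synchronized race of pace $Q$ if and only if the circuit is persistent.
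\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:relay} and~\ref{lem:run}, the runners in a synchronized race stay together forever, and each lap replaces the gap vector $g$ with $F(g)$. Every orbit of $F$ occurs in such a race. Let $\lambda$ be the common number of laps in a period, and let $\overline w$ be the average of $w$ over the orbit. Each lap uses Lemma~\ref{lem:relay} exactly $K+1$ times, so
\[O_1/\lambda=(K+1)(r-1)+b_1+\overline w.\]
Lemma~\ref{lem:laps} and \eqref{eq:T} give $R/\lambda=Q+W-\overline w$. Since $w\leq W$, the pace is $Q$ if and only if $w$ is identically $W$ on the orbit. Now apply Proposition~\ref{prop:program}(2).
\end{proof}

\begin{proposition}\label{prop:sync2}
Every race of pace $Q$ is synchronized.
\end{proposition}

\begin{proof}
Every runner completes $\lambda=R/Q$ laps in a period. Lemma~\ref{lem:laps} and \eqref{eq:T} give
\[O_y/\lambda=T_y-Q+r-1=(K+1)(r-1)+b_y+W.\]
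Hence, there are at least $\lambda(Kr(r-1)-\sum_y|b_y|)$ overtakes in a period. There are $\lambda(Kr+S_0)$ jumps, and each overtakes at most $r-1$ runners. So at most $\lambda((r-1)S_0+\sum_y|b_y|)$ jumps overtake fewer than $r-1$ runners.

Call a jump \emph{regular} if it goes from one relay block to the next and overtakes all of the other runners. Exactly $\lambda(S_0+r)$ jumps fail the first condition, so at most $\lambda C$ jumps are irregular. Since $K>2C$, there are $2r$ consecutive regular jumps.

After a regular jump by runner $i$, the runners occupy $r$ consecutive stations, with $i+1$ (modulo $r$) at the rear. If the next jump is regular, then it is made by this rearmost runner. We can thus find a regular jump by $r$ that is followed by jumps of $1,\ldots,r$ in this order. Just after it, all runners stand in one relay block. By our convention, $v_r=\Lambda+1$, while $1\leq v_i\leq\Lambda$ for $i<r$. For $i\leq r-2$, runners $i$ and $i+1$ are visited in the same sweeps until $i$ jumps, with $i+1$ visited first. Since $i$ jumps before $i+1$, we have $v_i<v_{i+1}$. This position is a lineup.
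\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For membership in $\PSPACE$, run through all arrangements of the beads at the start of a move. Simulate each for one period, keeping the displacements in binary, and test whether all drifts are equal. A period has at most $2n\cdot n!$ moves, so this takes polynomial space.

For hardness, start with a circuit, and construct the course and its graph $B$. The number of stations, their lengths, and the weights from Proposition~\ref{prop:pace} are all small. Proposition~\ref{prop:weights} therefore produces a connected graph $G$ in polynomial time. By Propositions~\ref{prop:sync1} and~\ref{prop:sync2}, the circuit is persistent if and only if there is a race of pace $Q$. By Proposition~\ref{prop:pace}, this holds if and only if $B$ has an admissible trajectory, which holds if and only if $G$ is not ensnaring. The theorem follows from Lemma~\ref{lem:circuit} and the closure of $\PSPACE$ under complementation.
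\end{proof}

\section{Wedges of Non-Ensnaring Graphs}\label{sec:wedge}

Defant and Liu conjectured that a wedge of two non-ensnaring graphs is never ensnaring \cite[Conjecture~5.3]{DL}. The trajectory in Lemma~\ref{lem:J} has $\osc_z$ exactly equal to $1$, and this leads to a counterexample.

\begin{lemma}\label{lem:sharp}
If a segment of a trajectory of $J$ has $\osc_e<1$, then it has $\osc_z\leq1$.
\end{lemma}

\begin{proof}
Suppose first that the segment meets no move in which $z$ passes $f$. Then every move of $z$ that it meets has length one slot. If such a move neither begins nor ends with a collision with $e$, then the three beads involved form a triangle. They shuttle between two slots forever, and we are done. Otherwise, $x_z-x_e$ crosses one integer for each move of $z$, in the direction of that move. If $\osc_z>1$, then there is a subsegment on which $z$ makes a net total of five moves in one direction. On it, $x_z-x_e$ changes by at least $4$ while $x_z$ changes by less than $1$. This contradicts $\osc_e<1$.

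Now suppose the segment meets a move in which $z$ passes $f$. This move belongs to a tour, during which $e$ rests in slot $0$. The table below lists the moves that follow the last move of $z$ in a $z$-tour, and the moves that begin with the fifth pass of an $f$-tour. The second column gives the occupants of slots $1,2,3,4$ at the time of the fifth pass. We write $a$ for either of $a,b$ and $y$ for either of $y,y'$.
\[\begin{array}{c|c|l|c}
\text{tour}&\text{slots}&\text{moves}&\text{outcome}\\ \hline
z&yyaa&e^{-4}y^{+1}a^{-2}y^{+1}e^{-2}&\mathrm{E}\\
z&yaya&e^{-3}y^{+1}a^{-2}&\mathrm{T}\\
z&yaay&e^{-2}y^{+1}f^{-2}a^{+2}y^{-1}e^{+2}z^{-1}a^{+2}y^{-1}e^{+4}&\mathrm{E}\\
z&ayya&e^{-3}y^{+1}a^{-2}y^{+1}e^{-3}&\mathrm{E}\\
z&ayay&e^{-2}y^{+1}f^{-2}a^{+2}y^{-1}e^{+2}z^{-1}a^{+2}&\mathrm{T}\\
z&aayy&e^{-2}y^{+1}f^{-2}y^{+1}e^{-4}&\mathrm{E}\\ \hline
f&yyaa&f^{+3}y^{-1}e^{+2}y^{-1}f^{+2}a^{-2}y^{+1}e^{-2}y^{+1}a^{-2}z^{+1}e^{-4}&\mathrm{E}\\
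f&yaya&f^{+3}y^{-1}e^{+3}y^{-1}a^{+2}&\mathrm{T}\\
f&yaay&f^{+3}y^{-1}e^{+4}y^{-1}a^{+2}z^{-1}e^{+2}&\mathrm{E}\\
f&ayya&f^{+3}a^{-2}z^{+1}e^{-3}y^{+1}a^{-2}y^{+1}e^{-3}&\mathrm{E}\\
f&ayay&f^{+3}a^{-2}z^{+1}e^{-2}y^{+1}a^{-2}&\mathrm{T}\\
f&aayy&f^{+3}a^{-2}z^{+1}e^{-2}y^{+1}a^{-2}y^{+1}e^{-4}&\mathrm{E}
\end{array}\]
In a row marked E, the bead $e$ covers six slots, so the segment ends before the row does. A row marked T ends with a collision of $a$ with $b$, after which $e$ and $z$ retrace their motion by Lemma~\ref{lem:basic}(4). Reversing time and renumbering slot $s$ as $6-s$ shows that the same table describes the motion before the tour. In every row, $z$ stays between slots $0$ and $6$. Hence, it does so on the entire segment.
\end{proof}

\begin{theorem}\label{thm:wedge}
Let $H$ be the $11$-vertex graph obtained by attaching triangles to $J$ at $e$ and at $f$. Then $H$ is not ensnaring, but the wedge of two copies of $H$ at $z$ is ensnaring.
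\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:J} and~\ref{lem:lift}, $H$ has an unbounded trajectory on which $x_z$ is bounded, so it is not ensnaring. The triangles force $\osc_e<1$ and $\osc_f<1$. By Lemmas~\ref{lem:sharp} and~\ref{lem:J}, every trajectory of $H$ therefore has $\osc_z\leq1$, with equality if it is unbounded.

Suppose the wedge has an unbounded trajectory. One of its two projections contains a ray of an unbounded trajectory of $H$, so $x_z$ covers an interval $[\alpha,\alpha+1]$. Then $\alpha$ is the minimum of $x_z$ on both of the trajectories of $H$ that contain the projections. By Lemma~\ref{lem:basic}(2), it is a slot of both. This contradicts Lemma~\ref{lem:project}, so every trajectory of the wedge is bounded.
\end{proof}

\section{Complements of Graphs}\label{sec:complements}

The other three conjectures in \cite{DL} concern the graphs $G=\compl_n(H)$. We first recall the discrete form of the billiard system \cite{ADS,DL}. A \dfn{stone diagram} places the vertices bijectively on $\ZZ/n\ZZ$ and specifies an active vertex and a direction. The map $\Theta_G$ swaps the active vertex with the next vertex in that direction. If the two are adjacent, then the second becomes active and the direction is reversed. This records the changing cyclic order of the beads. If two vertices cross a nonzero net number of times during an orbit, then they have different drifts, so the orbit is non-contractible.

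An orbit with no passes has size $6$. In any other orbit, consider a moment when the active vertex $a$ is about to pass $b$. Regard the other $M=n-2$ vertices as the occupants of $M$ fixed \dfn{cells} on a circle, and regard the ordered \dfn{pair} $(a,b)$ as one object traveling between the cells. Let $x$ occupy the next cell. The three cases in the proof of \cite[Proposition~8.1]{DL} give the following rules.
\begin{enumerate}
\item If $\{a,x\}$ is an edge of $H$, then $b$ replaces $x$ in the cell, and the pair becomes $(a,x)$ and moves past the cell.
\item If $\{b,x\}$ is an edge of $H$ but $\{a,x\}$ is not, then $a$ replaces $x$ in the cell, and the pair becomes $(x,b)$ and turns around.
\item Otherwise, the pair becomes $(b,a)$ and moves past the cell.
\end{enumerate}
Rule $(k)$ takes $k$ applications of $\Theta_G$. We write $*$ for a vertex outside $H$.

Conjecture~8.3 of \cite{DL} asserts that for $n>|V(H)|$, only the parity of $n$ affects whether $\compl_n(H)$ is ensnaring. The next theorem disproves it.

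\begin{theorem}\label{thm:parity}
The graph $\compl_{10}(K_{3,3,3})$ is ensnaring, but $\compl_{12}(K_{3,3,3})$ is not.
\end{theorem}

\begin{proof}
The first graph is a wedge of three copies of $K_4$, so it is ensnaring by the results of \cite{DL} quoted in the introduction. For the second, let $K_{3,3,3}$ have vertex set $\ZZ/9\ZZ$ and parts $\{0,1,2\}$, $\{3,4,5\}$, $\{6,7,8\}$. Vertices at cyclic distance at least $3$ lie in different parts. Let the pair $(j+6,j)$ face the cells
\[j+1,\ j+2,\ j+3,\ *,\ j+7,\ j+8,\ *,\ j+4,\ j+5,\ *.\]
Rule (3) applies at each $*$, and rule (1) applies at every other cell. After one trip around the circle, we see the same picture with $j$ replaced by $j-1$. The vertices $*$ are therefore crossed in only one direction, so the orbit is non-contractible.
\end{proof}

Conjecture~9.1 of \cite{DL} asserts that for an $m$-vertex tree $T$ and an even $n>m$, the graph $\compl_n(T)$ is ensnaring exactly when $m$ is odd. This is also false.

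\begin{theorem}\label{thm:tree}
Let $T$ be the $7$-vertex tree with edges $\{v,a_i\}$ and $\{a_i,z_i\}$ for $i\in[3]$. Then $\compl_8(T)$ is not ensnaring.
\end{theorem}

\begin{proof}
Suppose a pair consisting of $v$ and $a_i$ reaches $z_i$. Then $v$ is left in the cell, $a_i$ and $z_i$ travel once around the circle using rule (3) five times, and $v$ is picked up again. The net effect of this \emph{loop} is to reverse both the order and the direction of the original pair. The loop goes in the direction of approach if that pair was $(a_i,v)$ and in the opposite direction if it was $(v,a_i)$.

Put $a_1,z_3,*,a_2,z_1,z_2$ in cells $0,\ldots,5$, and let $(v,a_3)$ approach cell $0$ in the positive direction. We list the successive events other than rule (3). Each entry gives a cell and the resulting pair and direction, and the entries at cells $4$ and $5$ are loops:
\begin{gather*}
0\colon(v,a_1)^+,\ \ 3\colon(v,a_2)^+,\ \ 5\colon(v,a_2)^-,\ \ 3\colon(a_1,v)^+,\ \ 4\colon(v,a_1)^-,\ \ 3\colon(v,a_2)^-,\ \ 0\colon(v,a_3)^-,\\
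3\colon(v,a_1)^-,\ \ 0\colon(v,a_2)^-,\ \ 5\colon(a_2,v)^+,\ \ 0\colon(a_1,v)^-,\ \ 4\colon(a_1,v)^+,\ \ 0\colon(v,a_2)^+,\ \ 3\colon(v,a_3)^+.
\end{gather*}
The initial picture then recurs. All four loops go in the positive direction, so $z_1$ crosses $*$ in only one direction. The orbit is non-contractible.
\end{proof}

Finally, we prove Conjecture~9.2 of \cite{DL}.

\begin{theorem}\label{thm:path}
Let $P_m$ be the path with $m$ vertices, where $m$ is odd, and let $n>m$ be even. Each orbit of $\Theta_{\compl_n(P_m)}$ has size $6$ or $6(mn-n-3m+4)$.
\end{theorem}

\begin{proof}
We may assume that the orbit contains a pass, so $m\geq3$. Number the vertices of the path $1,\ldots,m$. Call an application of rule (1) or (2) a \emph{pivot about} the vertex that stays in the pair. After a pivot, the pair meets every other cell before it can return to the cell of that pivot. The pair therefore runs along the edges of the path from one end to the other and back. On an end edge, it travels once around the circle. All pivots about a vertex $j\in\{2,\ldots,m-1\}$ occur at one cell $c_j$. A round trip consists of $2(m-2)$ pivots and restores the contents of the cells.

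Since $M$ is even, we can give the cells alternating signs. If the pair is $(a,b)$, let $\eta$ be $(-1)^a$ times the sign of the next cell. Rule (3) preserves $\eta$, and each pivot negates it. A pivot about $j$ uses rule (1) exactly when $\eta$ equals $(-1)^j$ times the sign of $c_j$. In a round trip, an even number of pivots lie between the two pivots about $j$, so these two use different rules. Hence, a round trip contains $m-2$ reversals, which is an odd number. It also restores $\eta$. The second round trip thus uses the same rules as the first, with all directions reversed.

During these two round trips, the pair travels from $c_j$ to $c_{j+1}$ once in each direction, and the same holds from $c_{j+1}$ to $c_j$. On each end edge, it travels around the circle once in each direction. So each of the $m-1$ edges accounts for $2M$ encounters with cells and a net displacement of $0$. All net crossing numbers therefore vanish, and the stone diagram recurs. It does not recur after one round trip because the direction is then reversed.

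Of the $2M(m-1)$ encounters, $2(m-2)$ use rule (1) and $2(m-2)$ use rule (2). The size of the orbit is
\[3\bigl(2M(m-1)-4(m-2)\bigr)+6(m-2)=6(mn-n-3m+4).\qedhere\]
\end{proof}

\section{Future Directions}\label{sec:future}

\subsection{Restricted Classes}
The graphs in Theorem~\ref{thm:main} have many cut vertices and have vertices of large degree. The theorem leaves room for a characterization of the ensnaring graphs that are $2$-connected, planar, or of bounded degree. We do not know the complexity of the problem in any of these classes.

\subsection{Reflections and Refractions}
The systems in \cite{ADS} also allow hyperplanes that reflect. Recognizing ensnaring graphs remains $\PSPACE$-complete in that setting, since it contains ours and the same simulation applies. Defant and Liu asked for a characterization of the expelling graphs when reflections are allowed. It would be interesting to know whether that problem has a simple answer or is also intractable.

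\end{document}
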